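\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\title{Stable and Strategy-Proof Asylum Assignment:\\ A Proof by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caspari and Khanna (2025) show that the cumulative offer mechanism for assigning asylum seekers to member states and wait times is stable and strategy-proof when burden-sizes are identical. We give a short proof that relies on no earlier result. Throughout the mechanism, a member state acts as if it shortlisted the best proposals for each wait time and then kept the best of its shortlist. Stability follows at once. Strategy-proofness follows from one count: given a profitable misreport, pooling the proposals of the manipulated run with the early proposals of the truthful run would reduce the number of contracts kept, which is impossible.
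\end{abstract}

\noindent\textbf{JEL Classification:} C78, D47

\medskip
\noindent\textbf{Keywords:} Matching with Contracts, Cumulative Offer Mechanism, Strategy-Proofness, Asylum Assignment

\section{Introduction}

An asylum seeker cares about which country hears her claim and about how long she has to wait. A country can hear only so many claims in each period, and has agreed to take only a share of the total. \citet{CK} design a European clearinghouse around these concerns. Their main result (their Theorem~2) says that if all applications count equally towards a country's share, then the cumulative offer mechanism is stable and no asylum seeker gains by misreporting her preferences.

The standard theory of \citet{HM} does not apply directly, because the member states' choice rule violates both substitutability and the law of aggregate demand. Caspari and Khanna therefore pass to a \emph{completion} of the rule. They establish its properties through three inductions over the steps of the choice algorithm, one of which follows two executions in parallel through nested case distinctions. They then obtain stability and strategy-proofness from a theorem of \citet{HK}, which builds in turn on the Hatfield--Milgrom theory.

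\subsection{An Alternative Proof}

We shorten both halves of this argument. The comparison of executions is replaced by an explicit formula, from which the required monotonicity can be read off. The appeal to general theory is replaced by a direct count. The count needs no optimal stable allocation, no rural hospitals theorem, no blocking lemma, and no report other than the true one and the alleged manipulation. It does not even use stability, or the fact that the order of proposals is irrelevant.

\subsection{Summary of Model and Analysis}

With identical burden-sizes, a quota is a limit on the number of applications. We consider the rule that first applies the capacity of each wait time and then applies this limit. Proposition~\ref{prop} shows that, under this rule, extra proposals never revive a rejected contract and never reduce the number of contracts held. It also shows that the rule agrees with the member states' rule whenever it holds nobody twice. This is the case at every step of the mechanism.

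Now suppose that an asylum seeker obtains a better contract $z$ by lying. Stop the truthful run at the moment $z$ is rejected, and add the proposals made so far to those of the manipulated run. In the pooled set the liar holds nothing, and anyone who was unassigned in the manipulated run still holds nothing. Nobody holds two contracts. So more proposals have led to fewer contracts held, a contradiction. This is the proof of strategy-proofness in Theorem~\ref{thm}.

\subsection{Related Literature}

The model and the theorem are due to \citet{CK}. Our auxiliary rule is their completion written in closed form, and the idea of letting an institution hold several contracts with one agent is due to \citet{HK}. Wait times appear as contract terms in \citet{DH}. The same two levels of capacity appear in the student-project allocation problem of \citet{AIM}.

The shortest alternative proof that we can assemble from the literature observes that the completion is the greedy rule of a truncated partition matroid. Greedy rules of matroids are substitutable and satisfy the law of aggregate demand \citep{F01,F03}; see \citet{EY} for a recent treatment. Parts (i) and (ii) of Proposition~\ref{prop} are special cases of this fact, which we verify directly. The matroid route still leaves the incentive argument to \citet{HK} and \citet{HM}, with the amendment of \citet{AS}. That argument constructs the proposer-optimal stable allocation, proves a rural hospitals theorem, and applies both to auxiliary reports. More general sufficient conditions are studied by \citet{HKW} and \citet{HiK26}.

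Strategy-proofness of deferred acceptance goes back to \citet{DF} and \citet{R}, who also argue by comparing runs; \citet{GS} derive it from the blocking lemma. Our count has two precedents. Playing a count by agents against a count by institutions is how \citet{HM} prove their rural hospitals theorem, and combining the proposals of two offer processes is a tool in \citet{HKW}. What we add is the observation that, if the truthful run is stopped at the right moment, a single such count proves strategy-proofness outright. We are not aware of an earlier proof that proceeds in this way.

\section{Model and Definitions}

Following \citet{CK}, a \textbf{problem} is given by
\begin{enumerate}
\item finite sets $A$ of asylum seekers, $M$ of member states, and $W\subset\mathbb{R}_+$ of wait times;
\item for each $a\in A$, a \textbf{burden-size} $s(a)\in\mathbb{N}$ and a strict \textbf{preference ranking} $P_a$ of $M\times W$;
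\item for each $m\in M$, a \textbf{quota} $q_m$, an integer \textbf{capacity} $r_m^w\geq 0$ for every $w\in W$, and a strict \textbf{priority order} $\pi_m$ on $A$.
\end{enumerate}
Caspari and Khanna also impose lower bounds on total quotas and capacities. We do not need them.

A \textbf{contract} is a triple $x=(a_x,m_x,w_x)$ in $X=A\times M\times W$. For $S\subseteq X$, we write $S_a$ for the contracts in $S$ that name $a$, $S_m$ for those that name $m$, and $S_{m,w}$ for those that name both $m$ and $w$. A set $Y\subseteq X$ is an \textbf{allocation} if $|Y_a|\leq 1$ and $|Y_{m,w}|\leq r_m^w$ for all $a$, $m$, and $w$. We read $P_a$ as a ranking of $X_a$, with being unassigned ranked last.

\section{Member State Choice Rule}

Order the contracts of member state $m$ by priority and then by wait time. That is, for $x,y\in X_m$, say that $x$ is \textbf{higher} than $y$, written $x\succ_m y$, if
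\[
a_x\mathrel{\pi_m}a_y,\qquad\text{or}\qquad a_x=a_y\ \text{ and }\ w_x<w_y.
\]
In terms of this order, the choice rule of \citet{CK} reads as follows.

\medskip
\noindent\textbf{Member state choice rule} $\hat C_m(S)$, for $S\subseteq X$. Begin with no contract accepted, and repeat:
\begin{enumerate}
\item Call $x\in S_m$ \textbf{available} if $a_x$ has no accepted contract and fewer than $r_m^{w_x}$ accepted contracts have wait time $w_x$.
\item If the burden-sizes of the accepted asylum seekers add up to at least $q_m$, or if no contract is available, stop and return the accepted contracts. Otherwise accept the highest available contract.
\end{enumerate}

Suppose that every burden-size equals $\sigma$. Let $k_m$ be the least integer $k\geq 0$ with $k\sigma\geq q_m$, or $\infty$ if there is none. Then the quota is reached exactly when $k_m$ contracts have been accepted. This is our only use of identical burden-sizes.

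\section{A Stable and Strategy-Proof Mechanism}

A \textbf{mechanism} selects an allocation for each profile of reported rankings. We are interested in two properties.
\begin{itemize}
\item A mechanism is \textbf{stable} if its outcome $Y$ always satisfies the following: whenever $a_x$ ranks a contract $x$ above her assignment in $Y$, we have $x\notin\hat C_{m_x}(Y\cup\{x\})$.
\item A mechanism is \textbf{strategy-proof} if, whatever the others report, no asylum seeker has a report that gives her an assignment she strictly prefers to the one she gets by reporting truthfully.
\end{itemize}

\noindent\textbf{Cumulative offer mechanism.} Let $X^0=\emptyset$. At step $t\geq 1$:
\begin{enumerate}
\item The \textbf{tentatively accepted} contracts are those in $\bigcup_m\hat C_m(X^{t-1})$.
\item Pick an asylum seeker who has no tentatively accepted contract and has not yet proposed all her contracts. She proposes the best contract $x^t$, according to her report, that she has not yet proposed. Set $X^t=X^{t-1}\cup\{x^t\}$.
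\item If there is no such asylum seeker, stop and return the tentatively accepted contracts.
\end{enumerate}
We call an execution of this procedure a \textbf{run}. Proposers may be picked in any way. Every run ends because $X$ is finite.

\begin{thm}[\citealp{CK}, Theorem 2]\label{thm}
If burden-sizes are identical and each member state $m$ uses $\hat C_m$, then the cumulative offer mechanism is stable and strategy-proof.
\end{thm}

\subsection{The Shortlist Rule}

The proof uses one auxiliary rule, which does not check whether an asylum seeker appears twice.

\medskip
\noindent\textbf{Shortlist rule} $H(S)$, for $S\subseteq X$. Each member state $m$ does the following.
\begin{enumerate}
\item For each $w$, it \textbf{shortlists} the $r_m^w$ highest contracts in $S_{m,w}$, or all of them if there are fewer.
\item It \textbf{holds} the $k_m$ highest contracts on its shortlist, or all of them if there are fewer.
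\end{enumerate}
Let $H(S)$ be the set of contracts held by all member states together. This set respects the capacities, so it is an allocation if and only if it contains at most one contract per asylum seeker.

\begin{prop}\label{prop}
Suppose that burden-sizes are identical, and let $S\subseteq T\subseteq X$. Then:
\begin{enumerate}[(i)]
\item $H(T)\cap S\subseteq H(S)$.
\item $|H(S)|\leq|H(T)|$.
\item If $H(T)$ is an allocation and $H(T)\subseteq S$, then $\hat C_m(S)=H(T)_m$ for every $m$.
\end{enumerate}
\end{prop}

Part (i) is substitutability and part (ii) is the law of aggregate demand. Part (iii) does the work of both the completion property and the irrelevance of rejected contracts. The short proof is in Appendix~\ref{app}.

\begin{ex}[Why the count uses $H$]
In Example~1 of \citet{CK} there is one member state, with $k_m=2$ and $a_1\mathrel{\pi_m}a_2$, and there are two wait times $w_l<w_h$, each of capacity one. Let $x_1=(a_1,m,w_l)$, $x_2=(a_1,m,w_h)$, and $x_3=(a_2,m,w_l)$. From $\{x_2,x_3\}$, both rules take both contracts. When $x_1$ is added, the choice of $\hat C_m$ shrinks to $\{x_1\}$, whereas $H$ holds $\{x_1,x_2\}$. The rules disagree here, but $H$ holds $a_1$ twice, and we show next that this never happens in a run.
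\end{ex}

\subsection{Stability and Strategy-Proofness}

\begin{proof}[Proof of Theorem~\ref{thm}]
\textbf{Step 1: The mechanism follows $H$.} In any run, Proposition~\ref{prop}(i) gives
\begin{equation}\label{step}
H(X^t)\subseteq H(X^{t-1})\cup\{x^t\}.
\end{equation}
Suppose that $H(X^{t-1})$ is an allocation, as is true for $t=1$. By Proposition~\ref{prop}(iii) with $S=T=X^{t-1}$, it is the set of tentatively accepted contracts, so it contains no contract of the proposer of $x^t$. Hence the right side of \eqref{step} has at most one contract per asylum seeker, and $H(X^t)$ is an allocation. By induction, every $H(X^t)$ is an allocation and equals $\bigcup_m\hat C_m(X^t)$.

In particular, a run whose final set of proposals is $T$ has outcome $H(T)$. The set $T$ contains every contract that an asylum seeker reports as better than her assignment, since she proposes in the order of her report and ends unassigned only after proposing everything.

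\medskip
\noindent\textbf{Step 2: Stability.} Let $Y=H(T)$ be the outcome, and suppose that $a_x$ ranks $x$ above her assignment. Then $x\in T\setminus Y$. Proposition~\ref{prop}(iii) with $S=Y\cup\{x\}$ gives $\hat C_{m_x}(Y\cup\{x\})=Y_{m_x}$, which does not contain $x$.

\medskip
\noindent\textbf{Step 3: Strategy-proofness.} Fix the reports of everyone but $a$. Suppose that some report gives $a$ a contract $z$ that she strictly prefers to her truthful assignment. Let $T$ be the final set of proposals in this manipulated run, so that $H(T)_a=\{z\}$.

At the end of the truthful run, $z$ has been proposed and is not held. Let $S=X^t$ be the \emph{first} set of proposals in the truthful run with $z\in S\setminus H(S)$. Then $z$ belongs to the right side of \eqref{step}, where it is the only contract of $a$. Hence $H(S)_a=\emptyset$.

Let $U=S\cup T$. By Proposition~\ref{prop}(i),
\[
H(U)\cap S\subseteq H(S)\qquad\text{and}\qquad H(U)\cap T\subseteq H(T).
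\]
We compare $H(U)$ with $H(T)$, one asylum seeker at a time.
\begin{itemize}
\item \emph{Asylum seeker $a$ loses her contract.} Since $H(S)_a=\emptyset$, no contract in $H(U)_a$ lies in $S$. Therefore $H(U)_a\subseteq H(T)_a\setminus S=\{z\}\setminus S=\emptyset$.
\item \emph{Every $b\neq a$ has $|H(U)_b|\leq|H(T)_b|$.} The sets $S_b$ and $T_b$ are initial segments of the same ranking, so one contains the other. If $S_b\subseteq T_b$, then $H(U)_b\subseteq H(T)_b$. If $T_b\subsetneq S_b$, then $b$ finished the manipulated run without proposing everything, so she was assigned. In that case $|H(U)_b|\leq|H(S)_b|\leq 1=|H(T)_b|$.
\end{itemize}
Summing gives $|H(U)|<|H(T)|$. Since $T\subseteq U$, this contradicts Proposition~\ref{prop}(ii).
\end{proof}

\section{Discussion}

The count in Step 3 also yields two properties that are usually proved separately. Neither is needed for Theorem~\ref{thm}.

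\paragraph{Order of Proposals.} Step 3 does not require the two runs to pick proposers in the same way, nor does it require the two reports of $a$ to differ. Applied to two truthful runs, it shows that nobody strictly prefers either outcome to the other. The outcomes therefore coincide. For order-independence in general, see \citet{HiK14}.

\paragraph{Joint Misreports.} Suppose that a nonempty group $G$ misreports and that each $b\in G$ obtains a strictly better contract $z_b$. Define $T$ as before, let $S=X^t$ be the first set of proposals in the truthful run with $z_b\in S\setminus H(S)$ for all $b\in G$, and let $U=S\cup T$. For $b\in G$ we have $H(U)_b\setminus S\subseteq\{z_b\}\setminus S=\emptyset$, and so $|H(U)_b|\leq|H(S)_b|\leq 1=|H(T)_b|$. By the choice of $t$, some $a\in G$ has $z_a$ on the right side of \eqref{step}. For her, $H(S)_a=\emptyset$ and the inequality is strict. Asylum seekers outside $G$ are treated as before, and the same contradiction results. Thus no group can make all its members strictly better off, as \citet{HKo} show under substitutability and the law of aggregate demand.

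\section{Conclusion}

With identical burden-sizes, member states act during the mechanism like a rule under which additional proposals neither revive a rejected contract nor reduce the number of contracts held. Strategy-proofness follows from these two facts by comparing one truthful run with one manipulated run. Step 3 uses nothing else about wait times or quotas. It therefore applies unchanged to any cumulative offer mechanism that follows a rule with these two properties, including ordinary deferred acceptance.

\begin{thebibliography}{99}

\bibitem[Abraham et~al.(2007)]{AIM}
Abraham, D.~J., R.~W. Irving, and D.~F. Manlove. 2007. ``Two algorithms for the student-project allocation problem.'' \emph{Journal of Discrete Algorithms} 5(1): 73--90.

\bibitem[Ayg\"un and S\"onmez(2013)]{AS}
Ayg\"un, O., and T. S\"onmez. 2013. ``Matching with contracts: Comment.'' \emph{American Economic Review} 103(5): 2050--2051.

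\bibitem[Caspari and Khanna(2025)]{CK}
Caspari, G., and M. Khanna. 2025. ``Asylum assignment and burden-sharing.'' arXiv preprint, November 2025.

\bibitem[Dimakopoulos and Heller(2019)]{DH}
Dimakopoulos, P.~D., and C.-P. Heller. 2019. ``Matching with waiting times: The German entry-level labor market for lawyers.'' \emph{Games and Economic Behavior} 115: 289--313.

\bibitem[Dubins and Freedman(1981)]{DF}
Dubins, L.~E., and D.~A. Freedman. 1981. ``Machiavelli and the Gale--Shapley algorithm.'' \emph{American Mathematical Monthly} 88(7): 485--494.

\bibitem[Ehlers and Yenmez(2026)]{EY}
Ehlers, L., and M.~B. Yenmez. 2026. ``Priority blockers: Welfare and incentives in matching under general constraints.'' arXiv:2609.25481.

\bibitem[Fleiner(2001)]{F01}
Fleiner, T. 2001. ``A matroid generalization of the stable matching polytope.'' In \emph{Integer Programming and Combinatorial Optimization}, 105--114. Springer.

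\bibitem[Fleiner(2003)]{F03}
Fleiner, T. 2003. ``A fixed-point approach to stable matchings and some applications.'' \emph{Mathematics of Operations Research} 28(1): 103--126.

\bibitem[Gale and Sotomayor(1985)]{GS}
Gale, D., and M. Sotomayor. 1985. ``Some remarks on the stable matching problem.'' \emph{Discrete Applied Mathematics} 11(3): 223--232.

\bibitem[Hatfield and Kojima(2009)]{HKo}
Hatfield, J.~W., and F. Kojima. 2009. ``Group incentive compatibility for matching with contracts.'' \emph{Games and Economic Behavior} 67(2): 745--749.

\bibitem[Hatfield and Kominers(2019)]{HK}
Hatfield, J.~W., and S.~D. Kominers. 2019. ``Hidden substitutes.'' Working paper. Abstract in \emph{Proceedings of the 16th ACM Conference on Economics and Computation}, 2015.

\bibitem[Hatfield et~al.(2021)]{HKW}
Hatfield, J.~W., S.~D. Kominers, and A. Westkamp. 2021. ``Stability, strategy-proofness, and cumulative offer mechanisms.'' \emph{Review of Economic Studies} 88(3): 1457--1502.

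\bibitem[Hatfield and Milgrom(2005)]{HM}
Hatfield, J.~W., and P.~R. Milgrom. 2005. ``Matching with contracts.'' \emph{American Economic Review} 95(4): 913--935.

\bibitem[Hirata and Kasuya(2014)]{HiK14}
Hirata, D., and Y. Kasuya. 2014. ``Cumulative offer process is order-independent.'' \emph{Economics Letters} 124(1): 37--40.

\bibitem[Hirata and Kasuya(2026)]{HiK26}
Hirata, D., and Y. Kasuya. 2026. ``Strong observable substitutability and the cumulative offer mechanism.'' arXiv:2608.27784.

\bibitem[Roth(1982)]{R}
Roth, A.~E. 1982. ``The economics of matching: Stability and incentives.'' \emph{Mathematics of Operations Research} 7(4): 617--628.

\end{thebibliography}

\appendix
\section{Mathematical Appendix and Proofs}\label{app}

\subsection*{Proposition~\ref{prop}(i)}
\begin{proof}
Fix $x\in S_m$. For $V\in\{S,T\}$, let $n_w(V)$ be the number of contracts in $V_{m,w}$ that are higher than $x$. These contracts come first in $V_{m,w}$, so exactly $\min\{r_m^w,n_w(V)\}$ of them are shortlisted from $V$. Therefore
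\[
x\in H(V)\iff n_{w_x}(V)<r_m^{w_x}\ \text{ and }\ \sum_{w\in W}\min\{r_m^w,n_w(V)\}<k_m.
\]
Since $n_w(S)\leq n_w(T)$ for all $w$, if these inequalities hold for $T$ then they hold for $S$.
\end{proof}

\subsection*{Proposition~\ref{prop}(ii)}
\begin{proof}
By the definition of $H$,
\[
|H(S)|=\sum_{m\in M}\min\Bigl\{k_m,\ \sum_{w\in W}\min\{r_m^w,|S_{m,w}|\}\Bigr\},
\]
which is nondecreasing in $S$.
\end{proof}

\subsection*{Proposition~\ref{prop}(iii)}
\begin{proof}
Let $y_1\succ_m\dots\succ_m y_n$ be the shortlist of $m$ from $T$, so that $H(T)_m=\{y_1,\dots,y_h\}$ with $h=\min\{k_m,n\}$. We show that the computation of $\hat C_m(S)$ accepts $y_1,\dots,y_h$ in turn and then stops. Suppose that it has so far accepted exactly $y_1,\dots,y_j$, where $0\leq j\leq h$.

We claim that if a contract $x$ is available, then $j<n$ and $y_{j+1}\succeq_m x$. Indeed, $x$ is an unaccepted contract in $T_{m,w_x}$; let $y\succeq_m x$ be the highest such contract. The contracts above $y$ in $T_{m,w_x}$ have all been accepted, so there are fewer than $r_m^{w_x}$ of them, because $x$ is available. Thus $y$ is shortlisted from $T$. Being unaccepted, it is one of $y_{j+1},\dots,y_n$, which proves the claim.

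If $j<h$, the quota has not been reached, and $y_{j+1}$ is available because $y_1,\dots,y_{j+1}$ belong to the allocation $H(T)\subseteq S$. By the claim, $y_{j+1}$ is accepted next. If $j=h$, then either $j=k_m$ and the quota has been reached, or $j=n$ and by the claim nothing is available. In both cases the computation stops.
\end{proof}

\end{document}
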